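# A short proof of well-posedness, global existence and convergence for heterogeneous elastic wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua, Langer and Rupp proved that the constrained $L^2$-gradient flow of a closed planar wire with density-dependent stiffness is well posed in $h^{1+\alpha}$, exists for all time, and converges if the stiffness is analytic. We give a short proof of all three statements. One scalar heat-kernel estimate, proved here, yields existence, uniqueness, smoothness, smooth dependence on the data and the global bounds. Convergence follows by applying the finite-dimensional Łojasiewicz inequality to a reduction of the Lagrangian.

## 1. Introduction

### The flow

Fix $L,\mu>0$, $c_0\in\mathbb R$, $\omega\in\mathbb Z$ and a smooth function $\beta:\mathbb R\to(0,\infty)$. Integrals without limits are over $s\in[0,L]$. A wire with inclination angle $\theta$ and density $\rho$ has energy

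$$
E=\frac12\int\big(\beta(\rho)k^2+\mu\rho_s^2\big),\qquad k=\theta_s-c_0 .
$$

It is *closed* if $\int\cos\theta=\int\sin\theta=0$. The flow studied in [7] is

$$
\begin{aligned}
\theta_t&=(\beta(\rho)k)_s+\lambda_1\sin\theta-\lambda_2\cos\theta,\\
\rho_t&=\mu\rho_{ss}-\tfrac12\beta'(\rho)k^2-\lambda_3 .
\end{aligned}\tag{1}
$$

With $n=(-\sin\theta,\cos\theta)$ and $\Pi=\int n\otimes n$, the multipliers are

$$
\binom{\lambda_1}{\lambda_2}=\Pi^{-1}\int\binom{\cos\theta}{\sin\theta}\theta_s\,\beta(\rho)k,
\qquad
\lambda_3=-\frac1{2L}\int\beta'(\rho)k^2 .\tag{2}
$$

Put $u=\theta-2\pi\omega s/L$ and $U=(u,\rho)$. The boundary conditions say that $U$ and $U_s$ take the same values at $0$ and $L$. We therefore regard $U$ as a function on $\mathbb T=\mathbb R/L\mathbb Z$.

If $v\cdot n\equiv0$ for some $v\neq0$, then the continuous function $\theta$ is constant. Hence the open set
$$\mathcal O=\{U\in C^1(\mathbb T):\det\Pi>0\}$$
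contains every closed $U\in C^1(\mathbb T)$.

For $\gamma\ge0$, let $\|\cdot\|_\gamma$ be the norm of $C^\gamma(\mathbb T)$, and let $h^\gamma$ be the closure of the smooth functions in this norm. This is $C^\gamma$ for integer $\gamma$ and the little Hölder space otherwise.

Fix $\alpha\in(0,1)$. A *solution* is a continuous curve in $h^{1+\alpha}$, with values in $\mathcal O$, that satisfies (1)–(2) on $\mathbb T$ in the sense of distributions. This includes the solutions considered in [7, Theorem 1.2], which are smooth on $(0,T)\times[0,L]$ and attain an $h^{1+\alpha}$ datum in $C^{1+\alpha}$. Indeed, their boundary terms cancel on integration by parts.

**Theorem.** *Let $U_0\in h^{1+\alpha}$ be closed.*

**(a)** *There is a solution $U\in C([0,\infty);h^{1+\alpha})$ with $U(0)=U_0$, and every solution with this datum is a restriction of $U$. It is smooth on $(0,\infty)\times\mathbb T$, stays closed, and preserves $\int\rho$.*

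**(b)** *For some $T_0>0$, the map from datum to solution is $C^\infty$ from a neighbourhood of $U_0$ in $h^{1+\alpha}$ to $C([0,T_0];h^{1+\alpha})$. It is also $C^\infty$ into the weighted space $\mathbb E_1$ defined below.*

**(c)** *If $\beta$ is real analytic, then as $t\to\infty$, $U(t)$ converges in every $C^m$ to a smooth stationary solution.*

To define $\mathbb E_1$, take any $\sigma\in(0,\alpha)$ and put $\nu=(1+\sigma-\alpha)/2$. The space consists of all $U\in C((0,T_0];h^{2+\sigma})\cap C^1((0,T_0];h^\sigma)$ for which
$$t^\nu\big(\|U(t)\|_{2+\sigma}+\|U_t(t)\|_\sigma\big)$$
tends to $0$ as $t\to0$. Its norm is the supremum of this quantity. This is the space in which [7] formulates continuous dependence for $h^{1+\alpha}$ data.

### Previous results

The angle flow for homogeneous wires goes back to Wen [15], and the heterogeneous energy to Brazda, Jankowiak, Schmeiser and Stefanelli [4].

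The theorem is due to Dall'Acqua, Langer and Rupp [7, Theorems 1.2–1.4 and Proposition 3.3], with $C^1$ dependence in (b) and convergence in $C^{2+\tilde\alpha}$, $\tilde\alpha<1/2$, in (c). They remark that the convergence can be shown to be smooth. To my knowledge, their 42-page paper contains the only proof. The sequel [6] quotes the result from it.

### What is new

The contribution is the proof. It replaces the steps of [7] as follows.

| Step | In [7] | Here |
|---|---|---|
| Local existence | Weighted maximal regularity [11] and perturbation estimates for the full nonlocal linearization | A contraction in $C([0,T];C^1)$, using the scalar Lemma 1 |
| Uniqueness | A separate $H^1$ Gronwall argument | The same contraction |
| Smoothness | A bootstrap using parabolic Schauder theory | The same contraction, with two parameters |
| Global bounds | Successive $L^2$ estimates for $U_t$, $U_{ss}$ and $U_{sss}$ | Lemma 1, once for each equation |
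| Convergence | The Łojasiewicz–Simon theorem on submanifolds [13] | The Łojasiewicz inequality in $\mathbb R^d$ |

Three observations make this possible.

1. In divergence form, all coefficients and sources are smooth functions of $U\in C^1$. The local theory therefore needs no time weights.
2. Given the energy bound, the system is triangular. The energy controls the data of the $\theta$-equation, and the resulting bound on $\theta_s$ controls the source of the $\rho$-equation.
3. If the multipliers are treated as independent variables, the constrained gradient inequality becomes an unconstrained one.

The underlying techniques are known. Estimates like Lemma 1 go back to Brandt [3], and a related kernel-freezing method is developed in [5]. The parameter trick is Angenent's [1]; see also [10]. The reduction and trapping arguments in Section 5 follow Łojasiewicz [12] and Simon [14]. Gradient inequalities for Lagrangians are familiar in optimization [2]. The periodic formulation, the $H^1$ bound and the use of compactness to bound $\Pi^{-1}$ follow [7]. Each of these steps is proved below.

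### Tools and notation

Besides the contraction principle and elementary properties of Hölder and Hilbert spaces, we use two classical results.

* **Inverse function theorem** [8, 9]. A $C^\infty$ (respectively analytic) map between Banach spaces whose derivative at a point is an isomorphism has a $C^\infty$ (respectively analytic) local inverse. We also use its corollary, the implicit function theorem.
* **Łojasiewicz inequality** [12]. If $\ell$ is real analytic near $\bar x\in\mathbb R^d$, there are $\vartheta\in(0,\frac12]$ and $C$ such that $|\ell(x)-\ell(\bar x)|^{1-\vartheta}\le C|\nabla\ell(x)|$ near $\bar x$.

We write
$$Y^\gamma=C([0,T];h^\gamma),\qquad |w|_\gamma=\sup_{t\le T}\|w(t)\|_\gamma .$$
Smooth functions are dense in $Y^\gamma$. Multiplication is continuous on $Y^\gamma$, and by Taylor's formula composition with a smooth function is a $C^\infty$ operation on it.

Put $c=2\pi\omega/L-c_0$ and $\xi=(c,0)$. Then (1) reads

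$$
U_t=\big(A(U)(U_s+\xi)\big)_s+N(U),
$$

where

$$
A=\operatorname{diag}(\beta(\rho),\mu),\qquad
N_1=-(\lambda_1,\lambda_2)\cdot n,\qquad
N_2=-\tfrac12\beta'(\rho)k^2-\lambda_3 .
$$

These expressions are built from $U$ and $U_s$ by smooth compositions, products, integrals and inversion of $\Pi$. Hence $A:\mathcal O\to C^1$ and $N:\mathcal O\to C^0$ are smooth. For the same reason, they are smooth from the $\mathcal O$-valued elements of $Y^1$ to $Y^1$ and $Y^0$, respectively.

## 2. One linear estimate

**Lemma 1.** *Given $\alpha\in(0,1)$ and $K\ge1$, there are $T_*\in(0,1]$ and $C_*$ with the following property. Let $T\le T_*$, and let $a\in Y^\alpha$ satisfy $a\ge1/K$ and $|a|_\alpha\le K$. For $f\in Y^\alpha$ and $g\in Y^0$, the problem*

$$
w_t=(aw_s+f)_s+g,\qquad w(0)=0
$$

*has a unique distributional solution $w=S_a(f,g)$ in $Y^1$. It lies in $Y^{1+\alpha}$, and*

$$
|w|_{1+\alpha}+T^{-\alpha/2}|w|_1\le C_*\big(|f|_\alpha+|g|_0\big).\tag{3}
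$$

*The operator $S_a:Y^\alpha\times Y^0\to Y^{1+\alpha}$ depends smoothly on $a$.*

**Proof.** *The estimate.* Let $w\in Y^1$ be a solution and put $M=|w|_1+|f|_\alpha+|g|_0$. Fix $x\in\mathbb R$ and freeze the coefficient there:

$$
w_t=a(t,x)w_{ss}+F_s+g,
$$

where

$$
F(t,s)=\big(a(t,s)-a(t,x)\big)w_s(t,s)+f(t,s)-f(t,x).
$$

Then $|F(t,s)|\le KM|s-x|^\alpha$ for all $s\in\mathbb R$.

Let $P_r$ be convolution with $\Gamma_r(y)=(4\pi r)^{-1/2}e^{-y^2/4r}$. The frozen equation is an ODE for each Fourier coefficient of $w$. Solving it gives, for $0<\varepsilon\le1$,

$$
P_\varepsilon w(t)=\int_0^tP_{r(\tau)}(F_s+g)(\tau)\,d\tau,\qquad
r(\tau)=\varepsilon+\int_\tau^ta(t',x)\,dt' .
$$

Here $(\varepsilon+t-\tau)/K\le r(\tau)\le1+K$. By scaling,
$$\int_{\mathbb R}|y|^\gamma|\Gamma_r^{(m)}(y)|\,dy=C_{m,\gamma}\,r^{(\gamma-m)/2}.$$
Differentiate the formula for $P_\varepsilon w$ a total of $m\le3$ times, put all derivatives on the kernel, and evaluate at $x$. The integrand is bounded by
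$$CM\big(r^{(\alpha-m-1)/2}+r^{-m/2}\big)\le CMr^{(\alpha-m-1)/2}.$$
Since $x$ was arbitrary,

$$
\|\partial_s^mP_\varepsilon w(t)\|_0\le CM\int_0^t(\varepsilon+\tau)^{(\alpha-m-1)/2}\,d\tau,\qquad m=0,1,2,3,\tag{4}
$$

with $C=C(\alpha,K)$.

Taking $m=0,1$ and $\varepsilon\to0$ gives $|w|_1\le CMT^{\alpha/2}$. For small $T_*$ this implies $M\le2(|f|_\alpha+|g|_0)$.

Taking $m=2,3$ shows that $v=w_s(t)$ satisfies
$$\|\partial_sP_\varepsilon v\|_0\le CM\varepsilon^{(\alpha-1)/2},\qquad \|\partial_s^2P_\varepsilon v\|_0\le CM\varepsilon^{\alpha/2-1}.$$
Now $v=P_\varepsilon v-\int_0^\varepsilon\partial_s^2P_rv\,dr$. For $0<|x-y|\le1$, the choice $\varepsilon=|x-y|^2$ therefore gives

$$
|v(x)-v(y)|\le CM\big(|x-y|\,\varepsilon^{(\alpha-1)/2}+\varepsilon^{\alpha/2}\big)\le CM|x-y|^\alpha .
$$

For $|x-y|>1$ use $\|v\|_0\le M$. This proves (3), and hence uniqueness.

*Existence.* For $a\equiv1$ and smooth $f,g$, Duhamel's formula gives a smooth solution. By (3) and density, $S_1$ exists as an operator into $Y^{1+\alpha}$.

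Suppose that $S_a$ exists and $|\tilde a-a|_\alpha<1/C_*$. The problem for $\tilde a$ is
$$w=S_a\big((\tilde a-a)w_s+f,\;g\big).$$
A Neumann series solves it in $Y^{1+\alpha}$ and depends smoothly on $\tilde a$. The admissible coefficients form a convex set containing $1$, so finitely many such steps reach any of them. ∎

## 3. The local theory

**Proposition 2.** *Each $\bar U\in\mathcal O\cap h^{1+\alpha}$ has a neighbourhood $\mathcal W$ in $h^{1+\alpha}$ and a time $T_0>0$ such that every $U_0\in\mathcal W$ is the datum of a solution $U$ on $[0,T_0]$. Solutions are unique, and smooth for $t>0$. For all $i,j\ge0$, the map*

$$
\mathcal W\ni U_0\longmapsto t^{i+j}\partial_t^i\partial_s^jU\in C([0,T_0];h^{1+\alpha})\tag{5}
$$

*is well defined and $C^\infty$.*

**Proof.** For parameters $p\in(\frac12,2)$ and $q\in(-1,1)$, consider

$$
U_t=p\big(A(U)(U_s+\xi)\big)_s+pN(U)+qU_s,\qquad U(0)=U_0 .\tag{6}
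$$

Our problem is the case $(p,q)=(1,0)$.

*Existence.* Choose $\delta>0$ so that the closed $C^1$-ball of radius $2\delta$ about $\bar U$ lies in $\mathcal O$, and $A$ and $N$ are bounded and Lipschitz on it. Let $\mathcal B$ be the closed ball of radius $2\delta$ about $\bar U$ in $Y^1$. Let $\mathcal W$ be the open ball of radius $\delta$ about $\bar U$ in $h^{1+\alpha}$.

For $V\in\mathcal B$, the diagonal entries of $a=pA(V)$ satisfy the hypotheses of Lemma 1 with a fixed $K$. For $T\le T_*$, apply the lemma to each component and define

$$
\Phi(V)=U_0+S_a\big(a(\partial_sU_0+\xi),\;pN(V)+qV_s\big).
$$

The fixed points of $\Phi$ are exactly the solutions of (6) in $\mathcal B$. By (3),
$$|\Phi(V)|_{1+\alpha}\le C,\qquad |\Phi(V)-U_0|_1\le CT^{\alpha/2},$$
with $C$ independent of $V,U_0,p,q,T$.

For a second element $\tilde V\in\mathcal B$, with $\tilde a=pA(\tilde V)$, subtracting the equations gives

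$$
\Phi(V)-\Phi(\tilde V)=S_a\Big((a-\tilde a)\big(\Phi(\tilde V)_s+\xi\big),\;p\big(N(V)-N(\tilde V)\big)+q(V-\tilde V)_s\Big).
$$

Hence $|\Phi(V)-\Phi(\tilde V)|_1\le CT^{\alpha/2}|V-\tilde V|_1$. For all small $T$, the map $\Phi$ is a $\frac12$-contraction of $\mathcal B$ into its interior. Its fixed point $U^{p,q}$ lies in $Y^{1+\alpha}$.

*Uniqueness.* Two solutions of (6) starting at $\bar U$ both lie in $\mathcal B$ for small $T$, so they agree for a short time. Since $\bar U$ is arbitrary, we can restart at the end of any closed interval of agreement. Thus they agree wherever both are defined.

*Dependence on the data.* Fix a small $T$. The map $(V,U_0,p,q)\mapsto\Phi(V)$ is smooth into $Y^{1+\alpha}$, and $D_V\Phi$ has norm at most $\frac12$ on $Y^1$. By the implicit function theorem, $(U_0,p,q)\mapsto U^{p,q}$ is smooth into $Y^1$. Since $U^{p,q}=\Phi(U^{p,q})$, it is smooth into $Y^{1+\alpha}$.

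*Smoothness.* Both $A$ and $N$ commute with translations in $s$. For $N$, note that translating $u$ translates $\theta$ and adds a constant to it. That constant rotates $n$ and $(\lambda_1,\lambda_2)$ by the same angle, so it does not affect their scalar product.

Writing $U=U^{1,0}$, uniqueness for (6) now gives

$$
U^{p,q}(t,s)=U(pt,s+qt),\qquad 0\le t\le T_0:=T/2 .
$$

For fixed $(t,s)$, the left side is smooth in $(p,q)$. If $t>0$, this says that $U$ is smooth near $(t,s)$. Moreover,
$$t^{i+j}\partial_t^i\partial_s^jU=\partial_p^i\partial_q^jU^{p,q}\big|_{(p,q)=(1,0)},$$
which proves (5).

Finally, an arbitrary solution is smooth near any time $t_0>0$. To see this, apply the above with $\bar U=U(t_0)$ and the datum $U(t_0-\varepsilon)$, for small $\varepsilon>0$. ∎

## 4. Global existence

Let $U_0$ be closed, and let $U$ be its maximal solution, defined on $[0,T_{\max})$.

**The gradient structure.** Define

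$$
G(U)=\Big(\int\cos\theta,\ \int\sin\theta,\ \int(\rho-\rho_0)\Big),\qquad
\mathcal L(U,\lambda)=E(U)+\lambda\cdot G(U).
$$

In $\mathcal L$, the vector $\lambda\in\mathbb R^3$ is an independent variable. We write $\lambda(U)$ for the value (2).

After an integration by parts, (2) says that $\int n\,\theta_t=0$ and $\int\rho_t=0$. Hence $G(U(t))=0$ for all $t$. Together with (1), this gives for $t>0$

$$
D_U\mathcal L(U,\lambda(U))\,W=-\int U_t\cdot W,\qquad D_\lambda\mathcal L(U,\lambda(U))=0 .\tag{7}
$$

Taking $W=U_t$ yields

$$
\frac{d}{dt}E(U)=-\|U_t\|_{L^2}^2 .\tag{8}
$$

Also $\int u$ is constant, because $\int u_t=-(\lambda_1,\lambda_2)\cdot\int n=0$.

**What the energy controls.** All bounds below are uniform in time. By (8), $\rho_s$ is bounded in $L^2$. Since the mean of $\rho$ is fixed, $\rho$ is bounded, and so $\beta(\rho)$ has a positive lower bound. Then (8) bounds $u_s$ in $L^2$. Thus $U$ is bounded in $H^1\subset C^{1/2}$.

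The closure of the orbit in $C^0$ is therefore compact, and it consists of closed wires. On this set $\det\Pi$ is continuous and positive, so $\Pi^{-1}$ is bounded. By (2), $\lambda(U)$ is bounded. We have shown that

$$
\|U\|_{1/2}+\|\beta(\rho)\|_{1/2}+\|1/\beta(\rho)\|_0+|\lambda(U)|+\|N_1\|_0\le C .\tag{9}
$$

**Two applications of Lemma 1.** Use the lemma with exponent $\frac12$, and with a $K$ that is admissible for both $\beta(\rho)$ and $\mu$. Fix $T\le T_*$ with $2T<T_{\max}$.

On any interval $[t_0,t_0+T]\subset(0,T_{\max})$, the function $w=(t-t_0)u$ vanishes at $t_0$ and solves

$$
w_t=\big(\beta(\rho)w_s+(t-t_0)\,c\,\beta(\rho)\big)_s+u+(t-t_0)N_1 .
$$

By (3) and (9), $T\|u(t_0+T)\|_{3/2}\le C$, independently of $t_0$. So $u$ is bounded in $C^{3/2}$ on $(T,T_{\max})$. In particular, $k$ and $N_2$ are bounded there.

For $t_0>T$, the function $w=(t-t_0)\rho$ solves
$$w_t=\mu w_{ss}+\rho+(t-t_0)N_2,$$
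and the source is now bounded. Applying (3) again, we conclude that

$$
\sup_{2T<t<T_{\max}}\|U(t)\|_{3/2}<\infty .
$$

**Conclusion.** The closure $\mathcal K$ of $\{U(t):2T<t<T_{\max}\}$ in $h^{5/4}$ is compact. It consists of closed wires, so $\mathcal K\subset\mathcal O$. Cover it by finitely many neighbourhoods from Proposition 2, with exponent $\frac14$. The solution can then be continued smoothly from every $t\in(2T,T_{\max})$ for a time independent of $t$. Hence $T_{\max}=\infty$, and (a) is proved. ∎

## 5. Convergence

Assume that $\beta$ is real analytic. Let $H=H^1(\mathbb T;\mathbb R^2)\times\mathbb R^3$.

**Lemma 3.** *For each $\bar z=(\bar U,\bar\lambda)\in C^1\times\mathbb R^3$ there are $\vartheta\in(0,\frac12]$ and $C$ such that*

$$
|\mathcal L(z)-\mathcal L(\bar z)|^{1-\vartheta}\le C\|D\mathcal L(z)\|_{H^*}
$$

*for all $z$ near $\bar z$ in $H$.*

**Proof.** On each compact interval, $|\beta^{(j)}|\le C^{j+1}j!$ for all $j$. Taylor expansion thus shows that $\rho\mapsto\beta(\rho)$ is analytic on $C^0$. The same holds for $u\mapsto\cos\theta$ and $u\mapsto\sin\theta$. Since $H^1\subset C^0$ and the other operations in $\mathcal L$ are continuous polynomials, $\mathcal L$ is analytic on $H$.

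If $D\mathcal L(\bar z)\ne0$, the claim follows by continuity. So assume $D\mathcal L(\bar z)=0$.

For $W=(v,w)$, with all coefficients evaluated at $\bar z$,

$$
\begin{aligned}
D_U^2\mathcal L(\bar z)[W,W]=\int\Big(&\beta v_s^2+\mu w_s^2+2\beta'k\,v_sw+\tfrac12\beta''k^2w^2\\
&-(\lambda_1\cos\theta+\lambda_2\sin\theta)v^2\Big).
\end{aligned}
$$

The coefficients are bounded, so this is at least $c_1\|W\|_{H^1}^2-C\|W\|_{L^2}^2$ for some $c_1>0$.

Split $H=X\oplus Z$. The finite-dimensional space $X$ consists of $\mathbb R^3$ and the Fourier modes of order at most $J$, and $Z$ consists of the remaining modes. On $Z$ we have $\|W\|_{L^2}\le\frac{L}{2\pi J}\|W_s\|_{L^2}$. For large $J$ the Hessian is therefore coercive on $Z$. Writing $z=(x,y)$, it follows that $D_y^2\mathcal L(\bar z):Z\to Z^*$ is an isomorphism.

Consequently
$$\Psi(x,y)=\big(x,D_y\mathcal L(x,y)\big)$$
has an analytic local inverse at $\bar z$. Put $\zeta(x)=\Psi^{-1}(x,0)$ and $\ell(x)=\mathcal L(\zeta(x))$. Then $\ell$ is analytic near $\bar x\in X$, and $\zeta(\bar x)=\bar z$.

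Let $z=(x,y)$ be near $\bar z$, and put $\varepsilon=\|D\mathcal L(z)\|_{H^*}\le1$. Since $\Psi^{-1}$ is locally Lipschitz, $\|z-\zeta(x)\|_H\le C\varepsilon$. Since $D\mathcal L$ is locally Lipschitz, $\|D\mathcal L\|_{H^*}\le C\varepsilon$ on the whole segment from $z$ to $\zeta(x)$. Hence
$$|\nabla\ell(x)|\le C\varepsilon,\qquad|\mathcal L(z)-\ell(x)|\le C\varepsilon^2 .$$
The Łojasiewicz inequality for $\ell$ now gives

$$
|\mathcal L(z)-\mathcal L(\bar z)|\le C\varepsilon^2+C\varepsilon^{1/(1-\vartheta)}\le C\varepsilon^{1/(1-\vartheta)} .\qquad∎
$$

**Proof of (c).** Choose $t_j\to\infty$ such that $U(t_j)\to\bar U$ in $\mathcal K$. By (8), the function $e(t)=E(U(t))-E(\bar U)$ decreases to $0$.

On the compact set $\mathcal K$, the $L^2$ and $h^{5/4}$ topologies coincide, the map $U\mapsto(U,\lambda(U))\in H$ is continuous, and $\mathcal L=E$. Apply Lemma 3 at $(\bar U,\lambda(\bar U))$ and use (7). We obtain $\delta>0$ such that, for large $t$,

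$$
e(t)^{1-\vartheta}\le C\|U_t\|_{L^2}\qquad\text{whenever }\|U(t)-\bar U\|_{L^2}<\delta .\tag{10}
$$

If $e$ vanishes at some time, then $U\equiv\bar U$ from that time on, by (8). Otherwise, (8) and (10) give
$$\|U_t\|_{L^2}\le-C\frac{d}{dt}e^\vartheta$$
while $U$ is in this $L^2$-ball. So, from time $t_j$ until $U$ first leaves the ball,

$$
\|U(t)-\bar U\|_{L^2}\le\|U(t_j)-\bar U\|_{L^2}+Ce(t_j)^\vartheta=:\delta_j .
$$

We have $\delta_j\to0$. Once $\delta_j<\delta$, the solution cannot leave the ball, and the bound holds for all $t\ge t_j$. In either case $U(t)\to\bar U$ in $L^2$, and hence in $h^{5/4}$.

Let $V$ be the solution with datum $\bar U$ given by Proposition 2, with exponent $\frac14$. For each $\tau\in(0,T_0]$, continuity of the maps (5) gives $U(t+\tau)\to V(\tau)$ in every $C^m$ as $t\to\infty$. Thus $V(\tau)=\bar U$ for all such $\tau$. So $\bar U$ is smooth and stationary, and $U(t)\to\bar U$ in every $C^m$. ∎

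## 6. Dependence in the weighted norm

The first assertion of (b) is (5) with $i=j=0$. It remains to treat $\mathbb E_1$. We work on $[0,T_0]$.

By (5), the functions $U$, $tU_s$ and $tU_t$ depend smoothly on $U_0$ in $Y^{1+\alpha}$. Write (1) as $U_t=AU_{ss}+R$, where $R$ is a smooth function of $(s,\lambda,U,U_s)$. Differentiating in $s$ gives

$$
tU_{sss}=A^{-1}\big(tU_{ts}-A_s\,tU_{ss}-tR_s\big).
$$

Since $\lambda$ does not depend on $s$, the total derivative $R_s$ is affine in $U_{ss}$, with coefficients that are smooth functions of $(s,\lambda,U,U_s)$. The right side therefore depends smoothly on $U_0$ in $Y^\alpha$. Hence $tU$ depends smoothly on $U_0$ in $Y^{3+\alpha}$. Its value at $t=0$ is $0$, because $U$ is bounded.

As $2+\sigma=(1-\nu)(1+\alpha)+\nu(3+\alpha)$, interpolation of Hölder norms gives

$$
t^\nu\|U(t)\|_{2+\sigma}\le C\|U(t)\|_{1+\alpha}^{1-\nu}\,\|tU(t)\|_{3+\alpha}^{\nu}.
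$$

So $U\mapsto t^\nu U$ is a bounded linear map from $\{U\in Y^{1+\alpha}:tU\in Y^{3+\alpha}\}$ to the elements of $Y^{2+\sigma}$ that vanish at $t=0$. Thus $t^\nu U\in Y^{2+\sigma}$ depends smoothly on $U_0$ and vanishes at $t=0$. The same then holds for
$$t^\nu U_t=A\,t^\nu U_{ss}+t^\nu R\in Y^\sigma .$$
This proves (b) and completes the proof of the theorem. ∎
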